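\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\op}{{\operatorname{op}}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\htens}{\mathbin{\overline{\otimes}}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\T}{{\operatorname{(T)}}}
\newcommand{\bet}{\beta^{(2)}}
\newcommand{\twoone}{\operatorname{II}_1}
\newcommand{\eps}{\varepsilon}

\title[Full factors with vanishing first $L^2$-cohomology]
{Full $\twoone$ factors with vanishing first $L^2$-cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}
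\keywords{von Neumann algebras, $L^2$-Betti numbers, derivations, full factors, property $\T$}
\subjclass[2020]{46L10, 46L54, 46L57}

\begin{document}

\begin{abstract}
We construct full $\twoone$ factors $M$ with separable predual such that every derivation from $M$ into the algebra of operators affiliated with $M\htens M^\op$ is inner, with no continuity assumed. Thus the first $L^2$-Betti number of Connes and Shlyakhtenko, in its original algebraic form, can vanish for a factor without non-trivial central sequences. Every $\twoone$ factor with separable predual embeds into such a factor, and every one with property $\T$ does so irreducibly. The proof combines a criterion which turns approximate commutation into exact algebraic identities with a splitting of arbitrary tuples into two semicircular parts.
\end{abstract}

\maketitle

\section{Introduction}

Connes and Shlyakhtenko \cite{CS} defined $L^2$-Betti numbers for a finite von Neumann algebra $M$ in the hope of obtaining homological invariants of $\twoone$ factors. By work of Thom \cite{Thom}, the first of these numbers, $\bet_1(M)$, is zero exactly when every derivation from $M$ into the algebra $\U$ of operators affiliated with $M\htens M^\op$ is inner. These derivations are purely algebraic objects, so knowing one on a dense subalgebra gives no obvious information about its other values. Thom therefore also proposed a continuous version of the invariant, and showed that it vanishes for non-prime factors and for factors with a Cartan subalgebra. Alekseev and Kyed \cite{AK} added the factors with property $\T$ or property Gamma to this list, and asked whether continuity is automatic. Popa and Vaes \cite{PV} then proved that the continuous invariant is zero for every finite von Neumann algebra. The original invariant thus measures precisely the failure of automatic continuity.

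Very recently, Huang, Kudaybergenov, Sukochev and Yan showed that this failure does occur. They proved that $\bet_1(L\FF_n)=\infty$ for $2\leqslant n<\infty$, and that $\bet_1(M)\in\{0,\infty\}$ for every $\twoone$ factor with separable predual \cite[Corollary 1.2 \& Theorem 5.1]{HKSY}. What remains of the question in \cite{AK} is to locate the line between the two values. The classical vanishing theorem concerns algebras with diffuse center \cite{CS,Thom}, and the closest substitute for a center in a factor is a central sequence. It is therefore natural to ask whether $\bet_1(M)$ must be infinite when $M$ is \emph{full}, that is, when $M$ does not have property Gamma.

In this paper we show that the answer is no. Our main result (Theorem \ref{main}) is that every $\twoone$ factor with separable predual is contained in a full one, again with separable predual, on which all derivations into $\U$ are inner. To our knowledge, these are the first full factors for which the first $L^2$-Betti number is shown to vanish. It follows that both possible values are attained among full factors, and that the value zero is attained by uncountably many of them (Corollary \ref{values}).

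The proof has two parts. We first isolate a \emph{splitting property}, which says roughly that each tuple in $M$ is close to a sum of two tuples, each commuting with a large matrix algebra. A discontinuous derivation cannot exploit an approximation, and the main point of Section \ref{exact-section} is that the splitting property nevertheless produces exact identities of bounded length (Theorem \ref{criterion}). In Section \ref{full-section} we show that, after taking a free product, every tuple is close to a sum of two tuples lying in free group factors (Proposition \ref{pad}). Commutants can be adjoined to these free group factors without creating a commutant for a given property $\T$ subfactor, and iterating this gives the theorem.

The scheme of iterating amalgamated free products while a property $\T$ subfactor secures fullness is due to Chifan, Ioana and Kunnawalkam Elayavalli \cite{CIKE}, who used it to construct a full factor that is not elementarily equivalent to any free group factor; see also \cite{KEP,GJKEP}. That application concerns the ultrapower, where approximate relations become exact, whereas we need identities in the separable factor itself. We do not determine $\bet_1$ for factors that themselves have property $\T$; see Remark \ref{open}.

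\section{Preliminaries}

In this section we collect the facts about derivations and free products that will be needed. All von Neumann algebras carry a faithful normal tracial state $\tau$, and all inclusions are unital and trace preserving. A \emph{matrix subalgebra} of $M$ is a $*$-subalgebra isomorphic to some $\MM_m=\MM_m(\CC)$. For a subalgebra $A\subset M$ we put $A^c=A'\cap M$. If $M$ is a $\twoone$ factor and $A$ is a matrix subalgebra, then $A^c$ is a $\twoone$ factor and $M=A\otimes A^c$. Moreover, any two matrix subalgebras of $M$ of the same size are unitarily conjugate. We write $(M)_1$ for the unit ball of $M$ and $\{x,y\}=xy+yx$.

\subsection{Derivations and rank}

Let $\U$ be the algebra of operators affiliated with $M\htens M^\op$. It is complete in the measure topology \cite{Nelson}, and it is an $M$-bimodule for the actions $a\cdot\xi\cdot b=(a\otimes b^\op)\xi$. A \emph{derivation} is a linear map $\delta\colon M\to\U$ with $\delta(ab)=a\cdot\delta(b)+\delta(a)\cdot b$. It is \emph{inner} if it has the form $\delta_\xi(a)=a\cdot\xi-\xi\cdot a$ for some $\xi\in\U$. By \cite[Corollary 3.3 \& Theorem 3.5]{Thom}, the number
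\[
\bet_1(M)=\dim_{M\htens M^\op}\operatorname{Tor}_1^{M\odot M^\op}(M\htens M^\op,M)
\]
is zero if and only if every derivation $M\to\U$ is inner.

The \emph{rank} $\rk(\xi)$ of an operator affiliated with a finite von Neumann algebra is the common trace of its left and right support projections. It satisfies
\[
\rk(\xi+\eta)\leqslant\rk(\xi)+\rk(\eta)\quad\text{and}\quad\rk(\xi\eta)\leqslant\min\{\rk(\xi),\rk(\eta)\}.
\]
If $\sum_n\rk(\xi_n)<\infty$, then $\sum_n\xi_n$ converges in measure and its sum has rank at most $\sum_n\rk(\xi_n)$. The following estimates are standard; compare \cite[Theorem 2.2 \& Lemma 4.2]{Thom}.

\begin{Lemma}\label{rank}
Let $\delta\colon M\to\U$ be a derivation and let $A\cong\MM_m$ be a matrix subalgebra of $M$.
\begin{enumerate}
\item[i)] For $x,y\in M$ we have $\rk\delta(x)\leqslant2\rk(x)$ and $\rk\delta(\{x,y\})\leqslant\rk\delta(x)+\rk\delta(y)$.
\item[ii)] There is a $\xi\in\U$ such that $\delta=\delta_\xi$ on $A$.
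\item[iii)] If $\xi\in\U$ and $\delta_\xi$ vanishes on $A$, then $\rk(\xi)\leqslant m^{-2}$.
\item[iv)] If $\delta$ vanishes on $A$, then $\rk\delta(y)\leqslant m^{-2}$ for all $y\in A^c$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $p$ be the right support of $x$. Then i) follows from the identities
\begin{align*}
\delta(x)=\delta(xp)&=(x\otimes1)\delta(p)+(1\otimes p^\op)\delta(x),\\
\delta(\{x,y\})&=(x\otimes1+1\otimes x^\op)\delta(y)+(y\otimes1+1\otimes y^\op)\delta(x).
\end{align*}
Let $(e_{jk})$ be matrix units for $A$. For $a\in A$ we have $\sum_kae_{k1}\otimes e_{1k}=\sum_ke_{k1}\otimes e_{1k}a$, so $\xi=\sum_ke_{k1}\cdot\delta(e_{1k})$ satisfies ii). The element $q=\frac1m\sum_{j,k}e_{jk}\otimes e_{kj}^\op$ is a projection of trace $m^{-2}$. Under the hypothesis of iii) we have $q\xi=\frac1m\sum_{j,k}e_{jk}e_{kj}\cdot\xi=\xi$, which proves iii). In iv) we have $a\cdot\delta(y)=\delta(ay)=\delta(ya)=\delta(y)\cdot a$ for all $a\in A$, so iii) applies to $\xi=\delta(y)$.
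\end{proof}

\subsection{Free products}

By a \emph{circular system} we mean a $*$-free family $(c_l)$ of circular elements with $\|c_l\|_2=1$. We use the following facts.
\begin{enumerate}
\item[(C1)] A non-empty circular system generates a free group factor, and its image under a real orthogonal matrix is again a circular system. The elements $c_l,c_l^*$ are orthonormal. Every self-adjoint $y$ in their linear span is semicircular, so that $\|y\|=2\|y\|_2$. See \cite{VDN}.
\item[(C2)] If $(c_l)$ is a circular system which is free from a von Neumann subalgebra $P$, and $v_l,w_l\in P$ are unitaries, then $(v_lc_lw_l)$ is also a circular system which is free from $P$.
\end{enumerate}
For (C2), recall from \cite{NSS} that a family is circular and free from $P$ exactly when its only non-zero $P$-valued free cumulants are $\kappa(c_lp,c_l^*)=\kappa(c_l^*p,c_l)=\tau(p)$, $p\in P$. Since the cumulants are $P$-multimodular and $\tau$ is a trace, this condition is unaffected by the unitaries.

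A $\twoone$ factor $Q$ has \emph{property $\T$} \cite{CJ} if there are a finite set $K\subset Q$ and a $\kappa>0$ such that, in every Hilbert $Q$-bimodule without non-zero central vectors, all vectors $\xi$ satisfy
\begin{equation}\label{kazhdan}
\|\xi\|\leqslant\kappa\max_{a\in K}\|a\xi-\xi a\|.
\end{equation}
An example is $L(\operatorname{SL}_3(\ZZ))$. We need the following well-known consequence of a theorem of Ioana, Peterson and Popa.

\begin{Lemma}\label{irreducible}
Let $M_1*_BM_2$ be a tracial amalgamated free product, where $B$ is either a matrix algebra or the tensor product of a matrix algebra and a free group factor. If $Q\subset M_1$ is a $\twoone$ factor with property $\T$, then $Q'\cap(M_1*_BM_2)=Q'\cap M_1$.
\end{Lemma}

\begin{proof}
By \cite[Theorem 1.1]{IPP}, the conclusion holds unless a corner of $Q$ embeds into $B$ inside $M_1$ in the sense of Popa. In that case some non-zero corner $qQq$ is isomorphic to a subalgebra of a corner of $B$. Now $B$ has the Haagerup property, which passes to corners and subalgebras \cite{Jol}, while $qQq$ has property $\T$ \cite[Section 4]{Popa}. No $\twoone$ factor has both properties \cite{CJ}.
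\end{proof}

\section{From approximate to exact relations}\label{exact-section}

In this section we prove a criterion for all derivations to be inner. Throughout, $M$ is a $\twoone$ factor, whose predual need not be separable.

\begin{Def}\label{split-def}
We say that $M$ has the \emph{splitting property} if for every matrix subalgebra $F\subset M$ and every $m\geqslant1$ there is a constant $C\geqslant1$ such that the following holds. For all $x\in(M)_1$ and $\eps>0$ there are matrix subalgebras $W^+,W^-\subset F^c$, both isomorphic to $\MM_m$, and elements $y^\pm\in(W^\pm)^c$ with
\[
\|y^\pm\|\leqslant C\quad\text{and}\quad\|x-y^+-y^-\|_2<\eps.
\]
\end{Def}

One should think of $x\in F\otimes F^c$ as the tuple of its matrix entries. The algebras $W^+$ and $W^-$ may depend on $x$ and $\eps$, and they need not commute with each other. The constant $C$ may grow arbitrarily fast with $m$ and the size of $F$.

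\begin{Thm}\label{criterion}
Assume that $M$ has the splitting property.
\begin{enumerate}
\item[i)] Let $A,B\subset M$ be commuting matrix subalgebras and let $\theta>0$. Then every $x\in M$ can be written as
\[
x=e+\sum_{l=1}^4\{h_l,z_l\}+f,
\]
where $e,h_l,z_l\in A^c+B^c$, $f\in M$ and $\rk(f)\leqslant\theta$.
\item[ii)] Every derivation $\delta\colon M\to\U$ is inner; that is, $\bet_1(M)=0$.
\end{enumerate}
\end{Thm}

The point of i) is that the number of terms does not depend on the sizes of $A$ and $B$. Repeated use of the splitting property writes $x$ as an infinite series, and our task is to sum this series by finitely many algebraic operations. We will write each term as an anticommutator and add up the two entries separately. The resulting cross terms form a series of the same kind, shifted by one step, and this allows us to remove them by inverting a linear operator.

We begin by fixing some notation. Put $A_1=A$, $B_1=B$ and $E=A^c+B^c$. Let $k\geqslant2$ and suppose that mutually commuting matrix subalgebras $A_j,B_j$ have been chosen for $j<k$. Let $F_k$ be the matrix algebra they generate, and put
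\[
N_k=\dim F_k,\qquad m_k=2^{N_k},\qquad L_k=2^kN_k^2.
\]
Then choose commuting copies $A_k,B_k$ of $\MM_{m_k}$ in $F_k^c$. The algebra $F_k$ is generated by the two commuting matrix subalgebras
\[
G_k=A_{k-1}\vee B_1\vee\dots\vee B_{k-2},\qquad H_k=B_{k-1}\vee A_1\vee\dots\vee A_{k-2}.
\]
In particular, $G_2=A$ and $H_2=B$. Finally, set $\rho_1=1$ and $\rho_k=\rho_{k-1}/(8L_k)$ for $k\geqslant2$, so that
\begin{equation}\label{weights}
\sum_{j>k}L_j\rho_j=\frac18\sum_{j\geqslant k}\rho_j\leqslant\frac{\rho_k}4\qquad(k\geqslant1).
\end{equation}
The next three lemmas hold in every $\twoone$ factor.

\begin{Lemma}\label{clifford}
Let $k\geqslant2$ and let $W\subset F_k^c$ be a copy of $\MM_{m_k}$. There are an element $h\in H_k^c$ with $\|h\|\leqslant2^{-k}$ and a linear map $\zeta\colon W^c\to G_k^c$ with $\|\zeta\|\leqslant L_k$ such that
\[
\{h,\zeta(y)\}=y\quad\text{for all }y\in W^c.
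\]
\end{Lemma}

\begin{proof}
Let $(u_\alpha)$ be an orthonormal basis of $G_k$ consisting of unitaries. It has at most $N_k$ elements, so the Jordan--Wigner construction gives self-adjoint unitaries $c_\alpha\in W$ with $\{c_\alpha,c_\beta\}=0$ for $\alpha\neq\beta$. Every $y\in M=G_k\otimes G_k^c$ has an expansion $y=\sum_\alpha u_\alpha y_\alpha$, where
\[
y_\alpha=\int_{U(G_k)}uu_\alpha^*yu^*\,du\in G_k^c,\qquad\|y_\alpha\|\leqslant\|y\|.
\]
If $y$ commutes with $W$, then so does each $y_\alpha$. Define
\[
h=2^{-k}N_k^{-1}\sum_\alpha u_\alpha c_\alpha,\qquad\zeta(y)=2^{k-1}N_k\sum_\alpha y_\alpha c_\alpha.
\]
The norm bounds are clear. Since $W$ commutes with $F_k$, we have $h\in H_k^c$ and $\zeta(y)\in G_k^c$. For $y\in W^c$, elements from any two different families among $(u_\alpha)$, $(y_\alpha)$, $(c_\alpha)$ commute. Hence
\[
\{h,\zeta(y)\}=\frac12\sum_{\alpha,\beta}u_\alpha y_\beta\{c_\alpha,c_\beta\}=\sum_\alpha u_\alpha y_\alpha=y.\qedhere
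\]
\end{proof}

\begin{Lemma}\label{cross}
Let $t\geqslant0$, and for $k\geqslant2$ let $h_k\in H_k^c$ and $z_k\in G_k^c$ satisfy $\|h_k\|\leqslant2^{-k}$ and $\|z_k\|\leqslant tL_k\rho_k$. Then $h=\sum_kh_k$ and $z=\sum_kz_k$ belong to $E$, and
\[
\{h,z\}=\sum_{k\geqslant2}\{h_k,z_k\}+\sum_{k\geqslant1}(a_k+b_k),
\]
where
\[
a_k=\sum_{j\geqslant k+2}\{h_j,z_{k+1}\}\in A_k^c,\qquad b_k=\sum_{j\geqslant k+2}\{h_{k+1},z_j\}\in B_k^c
\]
and $\|a_k\|,\|b_k\|\leqslant t\rho_k/4$.
\end{Lemma}

\begin{proof}
All the series converge absolutely in norm, and the formula for $\{h,z\}$ is a rearrangement of the double sum. Let $j\geqslant k+2$. Then $A_k\subset H_j\cap G_{k+1}$, so both $h_j$ and $z_{k+1}$ commute with $A_k$. Likewise $B_k\subset H_{k+1}\cap G_j$, so both $h_{k+1}$ and $z_j$ commute with $B_k$. This gives $a_k\in A_k^c$ and $b_k\in B_k^c$. Taking $k=1$, it also gives
\[
h=h_2+\sum_{j\geqslant3}h_j\in B^c+A^c,\qquad z=z_2+\sum_{j\geqslant3}z_j\in A^c+B^c.
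\]
Since $\sum_j\|h_j\|\leqslant\frac12$, both $\|a_k\|$ and $\|b_k\|$ are at most $\sum_{j>k}\|z_j\|$. The norm estimate now follows from \eqref{weights}.
\end{proof}

Let $X$ be the Banach space of sequences $v=(a_k,b_k)_{k\geqslant2}$ with $a_k\in A_k^c$, $b_k\in B_k^c$ and
\[
\|v\|=\sup_{k\geqslant2}\rho_k^{-1}\max\{\|a_k\|,\|b_k\|\}<\infty.
\]
Define $\sigma\colon X\to M$ by $\sigma(v)=\sum_{k\geqslant2}(a_k+b_k)$.

\begin{Lemma}\label{sum}
For every $w\in X$ there are $e,h,z,h',z'\in E$ with $\sigma(w)=e+\{h,z\}+\{h',z'\}$.
\end{Lemma}

\begin{proof}
For $k\geqslant2$ let $(h_k,\zeta_k)$ and $(h_k',\zeta_k')$ be given by Lemma \ref{clifford} for $W=A_k$ and $W=B_k$, respectively. Put $h=\sum_kh_k$ and $h'=\sum_kh_k'$. For $v=(a_k,b_k)\in X$ put
\[
z(v)=\sum_k\zeta_k(a_k),\qquad z'(v)=\sum_k\zeta_k'(b_k).
\]
Apply Lemma \ref{cross} to both pairs, with $t=\|v\|$, and add the results. We obtain $h,h',z(v),z'(v)\in E$ and
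\[
\{h,z(v)\}+\{h',z'(v)\}=\sigma(v)+\sigma(\Lambda v)+e(v).
\]
Here $e(v)\in E$ is the sum of the cross terms of index $k=1$, and $\Lambda v\in X$ is the sum of the two sequences of cross terms of index $k\geqslant2$. The elements $h_k,h_k'$ do not depend on $v$, so $\Lambda\colon X\to X$ is linear. The estimate in Lemma \ref{cross} gives $\|\Lambda\|\leqslant\frac12$. It therefore suffices to take $v=(1+\Lambda)^{-1}w$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
We start with i). For $k\geqslant2$ let $C_k$ be the constant of Definition \ref{split-def} for $F_k$ and $m_k$, and put $r_k=\rho_k/C_k$. The assertion is invariant under scaling, so we may assume that $x_2:=x$ has norm at most $r_2$.

Suppose that $x_k\in M$ with $\|x_k\|\leqslant r_k$ has been constructed. The splitting property, applied to $x_k/r_k$, gives copies $W_k^\pm\subset F_k^c$ of $\MM_{m_k}$ and elements $y_k^\pm\in(W_k^\pm)^c$ with $\|y_k^\pm\|\leqslant\rho_k$, such that $d_k=x_k-y_k^+-y_k^-$ satisfies
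\[
\|d_k\|_2^2\leqslant2^{-k}\theta r_{k+1}^2.
\]
Let $p_k$ be the spectral projection of $|d_k|$ for the interval $(r_{k+1},\infty)$, and put $f_k=d_kp_k$ and $x_{k+1}=d_k(1-p_k)$. Then $\|x_{k+1}\|\leqslant r_{k+1}$ and $\|f_k\|\leqslant3\rho_k$, while Chebyshev's inequality gives $\rk(f_k)\leqslant2^{-k}\theta$. Continuing in this way, we get a norm convergent expansion
\begin{equation}\label{series}
x=\sum_{k\geqslant2}y_k^++\sum_{k\geqslant2}y_k^-+f,\qquad f=\sum_{k\geqslant2}f_k,\quad\rk(f)\leqslant\theta.
\end{equation}
By Lemma \ref{clifford}, applied to $W_k^\pm$, we can write $y_k^\pm=\{h_k^\pm,z_k^\pm\}$, where for each sign the hypotheses of Lemma \ref{cross} hold with $t=1$. That lemma yields
\[
\sum_{k\geqslant2}y_k^\pm=\{h^\pm,z^\pm\}+e^\pm+\sigma(w^\pm)
\]
for some $h^\pm,z^\pm,e^\pm\in E$ and $w^\pm\in X$. Inserting this in \eqref{series} and applying Lemma \ref{sum} to $w^++w^-$ proves i).

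We turn to ii). Choose matrix subalgebras $D_1\subset D_2\subset\cdots$ of $M$ with $D_n\cong\MM_{2^n}$. By Lemma \ref{rank} there are $\xi_n\in\U$ with $\delta=\delta_{\xi_n}$ on $D_n$, and they satisfy $\rk(\xi_{n+1}-\xi_n)\leqslant4^{-n}$. Thus $(\xi_n)$ converges in measure to some $\xi$, and $\delta=\delta_\xi$ on every $D_n$. After subtracting $\delta_\xi$ we may assume that $\delta$ vanishes on $\bigcup_nD_n$, and we claim that $\delta=0$.

Let $x\in M$ and apply i) with $A=D_n$ and $B=D_n'\cap D_{2n}$, both of which are isomorphic to $\MM_{2^n}$. By Lemma \ref{rank} iv), the image under $\delta$ of each of the nine elements $e,h_l,z_l$ has rank at most $2\cdot4^{-n}$. Lemma \ref{rank} i) therefore gives
\[
\rk\delta(x)\leqslant18\cdot4^{-n}+2\theta.
\]
As $n$ and $\theta$ are arbitrary, $\delta(x)=0$.
\end{proof}

\section{The first $L^2$-Betti number of full factors}\label{full-section}

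In this section we show that the splitting property is compatible with fullness, and thereby prove our main result.

\begin{Thm}\label{main}
Let $N$ be a $\twoone$ factor with separable predual. There is a full $\twoone$ factor $M\supset N$ with separable predual which has the splitting property. In particular, every derivation from $M$ into the algebra of operators affiliated with $M\htens M^\op$ is inner, and
\[
\bet_1(M)=0.
\]
If $N$ has property $\T$, then $M$ can be chosen such that $N'\cap M=\CC$.
\end{Thm}

\subsection{Splitting a tuple into two semicircular parts}

The following proposition is the source of the splittings. The tuple in it is arbitrary and may, for instance, generate a property $\T$ factor. Each of the two summands nevertheless lies in a free group factor.

\begin{Prop}\label{pad}
Let $P$ be a finite von Neumann algebra, let $s_1,\dots,s_n\in P$ be self-adjoint contractions of trace zero, and let $\eps>0$. There are subalgebras $N^+,N^-\subset P*L\FF_\infty$, each isomorphic to a free group factor, and self-adjoint elements $y_r^\pm\in N^\pm$ such that
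\[
\|y_r^\pm\|\leqslant2\sqrt n\quad\text{and}\quad\|s_r-y_r^+-y_r^-\|_2<\eps\qquad(1\leqslant r\leqslant n).
\]
\end{Prop}

We first conjugate the tuple by a discrete version of Biane's free unitary Brownian motion \cite{Biane}, which turns it approximately into a stochastic integral. We then adapt a device from classical probability: by adding and subtracting an independent noise, a stochastic integral with bounded integrand can be written as an average of two Gaussian vectors; compare \cite{EM}. No stochastic calculus is needed in the proof.

\begin{proof}
Let $(b_{j,p})_{j\geqslant1,\,1\leqslant p\leqslant4n}$ be a circular system generating $L\FF_\infty$. Put $P_0=P$, and let $P_j$ be generated by $P_{j-1}$ and $b_{j,1},\dots,b_{j,4n}$. The element $S_j=(b_{j,1}+b_{j,1}^*)/\sqrt2$ is free from $P_{j-1}$, and $\tau(S_j)=0$, $\tau(S_j^2)=1$, $\|S_j\|=2$. Choose $t\in(0,1)$ and then an integer $J\geqslant1$ such that
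\[
(1-t)^J+20\sqrt t<\eps.
\]
Define
\[
v_j=\exp(i\sqrt tS_j),\qquad s_{0,r}=s_r,\qquad s_{j,r}=v_js_{j-1,r}v_j^*,\qquad X_{j,r}=i[S_j,s_{j-1,r}].
\]
Each $s_{j,r}$ is a self-adjoint contraction of trace zero in $P_j$.

We first approximate $s_{J,r}$ by a linear combination of the $X_{j,r}$. Write $a=s_{j-1,r}$. Taylor's formula gives
\[
s_{j,r}=a+i\sqrt t[S_j,a]-\frac t2[S_j,[S_j,a]]+R_{j,r},\qquad\|R_{j,r}\|\leqslant\frac{(4\sqrt t)^3}6\leqslant11t^{3/2}.
\]
By freeness, the conditional expectation of $[S_j,[S_j,a]]=S_j^2a-2S_jaS_j+aS_j^2$ onto $P_{j-1}$ is $2a-2\tau(a)=2a$. The element $d_{j,r}=a-\frac12[S_j,[S_j,a]]\in P_j$ is therefore orthogonal to $P_{j-1}$, and $\|d_{j,r}\|\leqslant9$. In this notation,
\[
s_{j,r}=(1-t)s_{j-1,r}+\sqrt tX_{j,r}+td_{j,r}+R_{j,r}.
\]
Put $\lambda_j=\sqrt t(1-t)^{J-j}$ for $1\leqslant j\leqslant J$, and note that $\sum_j\lambda_j^2\leqslant1$. Solving the recursion, we find
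\[
s_{J,r}-\sum_{j=1}^J\lambda_jX_{j,r}=(1-t)^Js_r+\sqrt t\sum_{j=1}^J\lambda_jd_{j,r}+\sum_{j=1}^J(1-t)^{J-j}R_{j,r}.
\]
Since $d_{1,r},\dots,d_{J,r}$ are mutually orthogonal, it follows that
\begin{equation}\label{martingale}
\Big\|s_{J,r}-\sum_{j=1}^J\lambda_jX_{j,r}\Big\|_2\leqslant(1-t)^J+9\sqrt t+11\sqrt t<\eps.
\end{equation}

Next we split the $X_{j,r}$. Let $O$ be a real orthogonal $4n\times4n$ matrix whose first column has all entries equal to $(4n)^{-1/2}$. Index its rows by the pairs $(r,q)$ with $1\leqslant r\leqslant n$ and $1\leqslant q\leqslant4$, and put
\[
c_{j,r,q}^\pm=\frac{b_{j,1}}{2\sqrt n}\pm\sum_{p=2}^{4n}O_{(r,q),p}\,b_{j,p}.
\]
For fixed $j$ and a fixed sign, these elements form a circular system which is free from $P_{j-1}$, by (C1). Moreover,
\begin{equation}\label{average}
c_{j,r,q}^++c_{j,r,q}^-=n^{-1/2}b_{j,1}\quad\text{for all }r,q.
\end{equation}
Consider the unitary $w_{j,r}=s_{j-1,r}+i(1-s_{j-1,r}^2)^{1/2}\in P_{j-1}$, and define
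\begin{align*}
\gamma_{j,r,1}^\pm&=i\,c_{j,r,1}^\pm w_{j,r},&\gamma_{j,r,2}^\pm&=i\,c_{j,r,2}^\pm w_{j,r}^*,\\
\gamma_{j,r,3}^\pm&=-i\,w_{j,r}c_{j,r,3}^\pm,&\gamma_{j,r,4}^\pm&=-i\,w_{j,r}^*c_{j,r,4}^\pm.
\end{align*}
Fix a sign. By (C2), the family $(\gamma_{j,r,q}^\pm)_{r,q}$ is a circular system in $P_j$ which is free from $P_{j-1}$. As $P_{j-1}$ contains the corresponding families for all smaller $j$, the whole family $(\gamma_{j,r,q}^\pm)_{j\leqslant J,r,q}$ is a circular system. It thus generates a free group factor $N_0^\pm$.

Since $w_{j,r}+w_{j,r}^*=2s_{j-1,r}$, equation \eqref{average} gives
\[
\sum_{q=1}^4(\gamma_{j,r,q}^++\gamma_{j,r,q}^-)=\frac{2i}{\sqrt n}[b_{j,1},s_{j-1,r}].
\]
The sum of the right-hand side and its adjoint is $\sqrt{8/n}\,X_{j,r}$. Consequently, the self-adjoint elements
\[
Y_r^\pm=\sqrt{\frac n8}\sum_{j=1}^J\lambda_j\sum_{q=1}^4\big(\gamma_{j,r,q}^\pm+(\gamma_{j,r,q}^\pm)^*\big)\in N_0^\pm
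\]
satisfy $Y_r^++Y_r^-=\sum_j\lambda_jX_{j,r}$. By (C1) we have $\|Y_r^\pm\|_2^2=n\sum_j\lambda_j^2\leqslant n$, and hence $\|Y_r^\pm\|\leqslant2\sqrt n$.

Finally, the unitary $u=v_J\cdots v_1$ satisfies $s_r=u^*s_{J,r}u$ for every $r$. By \eqref{martingale}, the algebras $N^\pm=u^*N_0^\pm u$ and the elements $y_r^\pm=u^*Y_r^\pm u$ have the required properties.
\end{proof}

\subsection{The construction}

We now solve one instance of the splitting problem in a larger factor, keeping a given property $\T$ subfactor irreducible.

\begin{Lemma}\label{step}
Let $M_0$ be a $\twoone$ factor with separable predual, and let $Q\subset M_0$ be a $\twoone$ factor with property $\T$ and $Q'\cap M_0=\CC$. Let $F\cong\MM_g$ be a matrix subalgebra of $M_0$, and let $x\in(M_0)_1$, $m\geqslant1$ and $\eps>0$. Then there is a $\twoone$ factor $\widetilde M\supset M_0$ with separable predual and $Q'\cap\widetilde M=\CC$, which contains elements $y^\pm$ and copies $W^\pm$ of $\MM_m$ such that $W^\pm$ commutes with $F$ and with $y^\pm$, and
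\[
\|y^\pm\|\leqslant13g^3,\qquad\|x-y^+-y^-\|_2<\eps.
\]
\end{Lemma}

\begin{proof}
Write $M_0=F\otimes P$ and $x=\sum_{j,k}e_{jk}\otimes x_{jk}$, where $(e_{jk})$ are matrix units for $F$. Each $x_{jk}$ is a contraction, so
\[
x_{jk}=\tau(x_{jk})1+2s_{jk1}+2is_{jk2}
\]
with self-adjoint contractions $s_{jk1},s_{jk2}\in P$ of trace zero. Apply Proposition \ref{pad} to these $n=2g^2$ elements, with tolerance $\eps/(4g^2)$. This gives free group factors $N^\pm\subset P*L\FF_\infty$ and elements $y_{jk1}^\pm,y_{jk2}^\pm\in N^\pm$. Inside
\[
M_1=F\otimes(P*L\FF_\infty)=M_0*_F(F\otimes L\FF_\infty),
\]
consider the subalgebras $B^\pm=F\otimes N^\pm$ and the elements
\[
y^\pm=\sum_{j,k}e_{jk}\otimes\big(\tfrac12\tau(x_{jk})1+2y_{jk1}^\pm+2iy_{jk2}^\pm\big)\in B^\pm.
\]
Then $\|x-y^+-y^-\|_2<\eps$ and $\|y^\pm\|\leqslant g^2(1+8\sqrt2g)\leqslant13g^3$. Now form
\[
M_2=M_1*_{B^+}(B^+\otimes\MM_m),\qquad\widetilde M=M_2*_{B^-}(B^-\otimes\MM_m),
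\]
and let $W^+$ and $W^-$ be the two new copies of $\MM_m$. By construction $W^\pm$ commutes with $B^\pm$, which contains $F$ and $y^\pm$.

The algebra $\widetilde M$ has separable predual, and it arises from $M_0$ by three amalgamated free products, over $F$, $B^+$ and $B^-$. Lemma \ref{irreducible} applies to each of them, so $Q'\cap\widetilde M=Q'\cap M_0=\CC$. In particular, $\widetilde M$ is a $\twoone$ factor.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $N$ has property $\T$, put $Q=M_0=N$. Otherwise put $Q=L(\operatorname{SL}_3(\ZZ))$ and $M_0=Q*N$. In both cases $Q'\cap M_0=\CC$, in the second by Lemma \ref{irreducible}. For every $g\geqslant1$ fix a matrix subalgebra $F^{(g)}\cong\MM_g$ of $M_0$.

We construct $\twoone$ factors $M_0\subset M_1\subset\cdots$ with separable preduals such that $Q'\cap M_j=\CC$ for all $j$. Once $M_j$ is defined, choose a countable $\|\cdot\|_2$-dense subset $\mathcal X_j\subset(M_j)_1$. To pass from one factor to the next, apply Lemma \ref{step} to one quadruple $(F^{(g)},x,m,1/n)$, where $x$ lies in one of the sets $\mathcal X_j$ already chosen. Each $\mathcal X_j$ gives rise to countably many quadruples, so by a diagonal enumeration we can arrange that every one of them is eventually treated. Let $M$ be the weak closure of $\bigcup_jM_j$ in the GNS representation of its trace. It has separable predual.

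If $z\in Q'\cap M$, then the conditional expectations $E_{M_j}(z)$ lie in $Q'\cap M_j=\CC$ and converge to $z$ in $2$-norm. Hence $Q'\cap M=\CC$, and $M$ is a $\twoone$ factor. The $Q$-central vectors of $L^2(M)$ form the space $L^2(Q'\cap M)=\CC1$. We can therefore apply \eqref{kazhdan} to $L^2(M)\ominus\CC1$ and obtain
\[
\|z-\tau(z)1\|_2\leqslant\kappa\max_{a\in K}\|az-za\|_2\quad\text{for all }z\in M.
\]
Thus every central sequence in $M$ is trivial, and $M$ is full.

It remains to verify the splitting property. By unitary conjugacy it suffices to consider $F=F^{(g)}$, and we take $C=13g^3$. Given $x\in(M)_1$, $m\geqslant1$ and $\eps>0$, choose $j$ and $x'\in\mathcal X_j$ with $\|x-x'\|_2<\eps/2$, and choose $n>2/\eps$. The algebras $W^\pm$ and the elements $y^\pm$ produced when $(F^{(g)},x',m,1/n)$ was treated satisfy Definition \ref{split-def}. The statements about derivations and $\bet_1(M)$ now follow from Theorem \ref{criterion}.
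\end{proof}

\subsection{Further remarks}

We close with two consequences and some comments on the scope of the method.

\begin{Cor}\label{values}
The set of values of $\bet_1$ on full $\twoone$ factors with separable predual is exactly $\{0,\infty\}$. The value $0$ is attained on uncountably many isomorphism classes of such factors.
\end{Cor}

\begin{proof}
By \cite[Corollary 1.2 \& Theorem 5.1]{HKSY}, the only possible values are $0$ and $\infty$, and the latter is attained by the full factor $L\FF_2$. The value $0$ is attained by Theorem \ref{main}. Suppose it were attained on only countably many classes. By Theorem \ref{main}, the tensor product of a set of representatives would then be a $\twoone$ factor with separable predual containing every $\twoone$ factor with separable predual. By Ozawa's theorem \cite{Ozawa}, there is no such factor.
\end{proof}

\begin{Cor}\label{elementary}
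If $M$ has the splitting property, then $\bet_1(N)=0$ for every $\twoone$ factor $N$ which is elementarily equivalent to $M$, that is, which has an ultrapower isomorphic to an ultrapower of $M$.
\end{Cor}

\begin{proof}
By Theorem \ref{criterion} it is enough to show that a $\twoone$ factor $N$ has the splitting property if and only if an ultrapower $N^\omega$ has it. By unitary conjugacy we need only consider matrix subalgebras $F\subset N$, and for these $F'\cap N^\omega=(F'\cap N)^\omega$. A splitting in $N^\omega$ is obtained by splitting each coordinate, since $C$ does not depend on $x$.

Conversely, suppose that $x\in(N)_1$ has a splitting $W^\pm,y^\pm$ in $N^\omega$. Lift the matrix units of $W^\pm$ to systems of matrix units in $F'\cap N$, and lift $y^\pm$ to families of norm at most $C$. Average each coordinate of these families over the unitary group of the corresponding lifted matrix algebra. This does not change $y^\pm$, so $\omega$-almost every coordinate gives a splitting of $x$ in $N$.
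\end{proof}

\begin{Rem}
For full factors, the number of summands in Definition \ref{split-def} cannot be reduced. If one could always take $y^-=0$, then for every $F$ each tuple of length $\dim F$ in $F^c$ would almost commute with a copy of $\MM_m$ in $F^c$. The second summand is what allows us, in Lemma \ref{step}, to amalgamate only over algebras with the Haagerup property, however rigid the tuple is.
\end{Rem}

\begin{Rem}\label{open}
The factors in Theorem \ref{main} contain an irreducible subfactor with property $\T$, but they are built as increasing unions, and the method does not produce a factor which itself has property $\T$. We do not know whether the vanishing theorem of \cite{AK} for property $\T$ factors holds without the continuity assumption. Nor do we know the value of $\bet_1$ for full factors which are non-prime or have a Cartan subalgebra, or the higher $L^2$-Betti numbers of the factors constructed here.
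\end{Rem}

\end{document}
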